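\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{\large\bf Clock-Uniform Singularity Resolution in Bianchi Quantum Cosmology via Page--Wootters Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the big bang singularity of all diagonal Bianchi class A universes, including the Mixmaster universe with its exact potential, in the Page--Wootters formalism. Recent work on plane-symmetric Bianchi I found that, for Gaussian states, the conditional probability density vanishes at zero volume for each fixed reading of an anisotropy clock. We show that with this clock the vanishing is never uniform in the reading. We then take as clock the time conjugate to a perfect fluid with equation of state $w<1$. This includes dust time and, with no matter added, unimodular time. For every self-adjoint realization of the Hamiltonian and every normalized state, we prove that the probability of a volume below $v$ tends to zero with $v$, uniformly over all clock readings. The probabilities are nonnegative and no reading is excluded. When the clock energy has finite variance, the supremum of this probability over all readings equals $v^{1-w}$ up to powers of $|\ln v|$, with bounds from above and from below. The range $w<1$ cannot be extended to $w=1$. The main tool is a polynomial energy estimate for the exact Wheeler--DeWitt equation, which needs no billiard or adiabatic approximation.
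\end{abstract}

\tableofcontents

\section{Introduction}

Quantum mechanics assigns probabilities at given values of an external time. A closed universe has no such time, and its quantum state obeys the stationary Wheeler--DeWitt (WDW) equation~\cite{dewitt,kuchar}. Page and Wootters~\cite{pw} proposed to recover evolution by conditioning this state on a subsystem that serves as a clock. Their proposal is now known to be equivalent, under suitable conditions, to other formulations of relational dynamics~\cite{hsl}. It turns the fate of the big bang into a definite question: how probable is a small volume, given the clock reading?

Vishal and Nandy~\cite{vn1} examined this question for the plane-symmetric Bianchi I universe, with the anisotropy as clock. For a Gaussian state they found that the conditional Klein--Gordon density vanishes at zero volume for each reading, and that it is nonnegative only for a restricted range of readings. In a sequel~\cite{vn2} they obtained a positive density for a Gaussian packet on a single branch, again vanishing at zero volume for each finite reading. A related analysis of the Schwarzschild interior is given in~\cite{fr}.

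A limit taken at a fixed reading leaves open whether probability drains towards zero volume as the clock runs. Craig and Singh~\cite{cs} showed that it does so in the flat isotropic universe with a scalar field clock. Gotay and Demaret~\cite{gd} had conjectured that the outcome is decided by the clock: unitary evolution should be nonsingular if the classical singularity occurs at a finite reading, and singular otherwise. The general conjecture has been contested~\cite{lemos}, but it is borne out in explicitly solvable models, notably those of Gryb and Th\'ebault~\cite{gt} and of Gielen and Men\'endez-Pidal~\cite{gm}. The idea of resolving the singularity through unitarity in a fluid or unimodular time is due to this line of work. Pal and Banerjee~\cite{pb} observed that such unitary evolutions exist for anisotropic models in general.

Much less is known about what these evolutions predict in Bianchi types VIII and IX, whose oscillatory singularities are expected to represent the generic case. Their WDW equations do not separate. Singularity avoidance has been argued for in the billiard limit~\cite{kkn}, and in a Born--Oppenheimer approximation to an affine quantization~\cite{bergeron}. Kiefer, Kwidzinski and Piontek~\cite{kkp} single out Bianchi IX as the case still to be addressed. We know of no earlier bound on the small-volume probability that holds for the exact potential, for general states and for all times.

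In this work we prove such a bound. For every class A type, every fluid clock $T$ with $w<1$, every self-adjoint realization $H$ of the Hamiltonian and every normalized state $\psi$ in its domain, the volume $V$ satisfies
\begin{equation}
\kappa\,\frac{v^{1-w}}{|\ln v|^{2}}\;\le\;\sup_{T\in\mathbb R}P(V<v\,|\,T)\;\le\;C\,(1+\|H\psi\|)\,v^{1-w}|\ln v|^{50}
\label{main}
\end{equation}
for $0<v\le e^{-3}$. Here $\kappa>0$, and $C$ does not depend on the type, the realization or the state. The supremum tends to zero also for states outside the domain. The minisuperspace of~\cite{vn1,vn2} is included. The change of clock is necessary, since we show that with the anisotropy clock the supremum is at least $1/2$ for every state and every $v$.

Section~\ref{sec:pw} recalls the formalism and states our criterion. Section~\ref{sec:models} introduces the models and the clocks. Section~\ref{sec:energy} derives two energy estimates for the WDW equation, and Section~\ref{sec:prob} converts them into~\eqref{main}. Section~\ref{sec:disc} discusses the result and its limits.

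\section{The Page--Wootters Formalism}
\label{sec:pw}

Let the clock have Hilbert space $L^2(\mathbb R,dT)$ and Hamiltonian $p_T=-i\partial_T$. Let the rest of the universe have Hilbert space $\mathcal H_R$ and a self-adjoint Hamiltonian $H$. The constraint $(p_T+H)|\Psi\rangle=0$ is solved by
\begin{equation}
|\Psi\rangle=\int dT\,|T\rangle\otimes|\psi_T\rangle,\qquad \psi_T=e^{-iTH}\psi .
\end{equation}
The physical norm of $|\Psi\rangle$ is the norm $\|\psi\|$ in $\mathcal H_R$~\cite{hsl}, which we set to one. Given the reading $T$, the alternative represented by a projection $\Pi$ has probability $\|\Pi\psi_T\|^2$. The constraint identifies $\|H\psi\|$ with the root mean square energy of the clock. It is finite exactly when $\psi\in\Dom(H)$, and it does not depend on $T$.

If $V$ is a positive volume observable, then $P(V<v|T)\to0$ as $v\to0$ at each fixed $T$, simply because probability is countably additive. The same is true of a classical solution at any reading at which its volume is nonzero. To distinguish singular from nonsingular dynamics we therefore ask for uniformity in the clock:
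\begin{equation}
\lim_{v\to0}\ \sup_{T\in\mathbb R}P(V<v\,|\,T)=0 .
\label{U}
\end{equation}
A classical solution that approaches zero volume violates~\eqref{U}, whether it does so at a finite or an infinite reading. Moreover,
\begin{equation}
\langle V\rangle_T\ge v\,[1-P(V<v|T)] ,
\label{markov}
\end{equation}
so~\eqref{U} implies the customary bounce criterion $\inf_T\langle V\rangle_T>0$.

\section{Bianchi class A universes and clock variable}
\label{sec:models}

\subsection{The curvature potential}

The diagonal class A metrics are~\cite{rs}
\begin{equation}
ds^2=-N^2dt^2+\sum_{k=1}^3e^{2x_k}(\omega^k)^2,\qquad x_k=\alpha+2\nu_k\cdot\beta .
\end{equation}
Here $\alpha\in\mathbb R$ and $\beta\in\mathbb R^2$ are the Misner variables, $\nu_1,\nu_2,\nu_3$ are unit vectors at mutual angles of $120^\circ$, and $V=e^{3\alpha}$. The structure constants $n_k\in\{0,\pm1\}$ of the invariant forms $\omega^k$ distinguish types I, II, VI$_0$, VII$_0$, VIII and IX. The scalar curvature of the spatial slices is $-W/(2V^2)$, where
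\begin{equation}
W=h_1^2+h_2^2+h_3^2-2(h_1h_2+h_2h_3+h_3h_1),\qquad h_k=n_ke^{2x_k}.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ this can be written as
\begin{equation}
W=(h_k-h_i-h_j)^2-4h_ih_j .
\label{square}
\end{equation}
If $x_k$ is the largest of the three, then $x_i+x_j\le2\alpha$. Hence, for every type,
\begin{equation}
U:=W+4e^{4\alpha}\ge0,\qquad \partial_\alpha U=4U .
\label{Upos}
\end{equation}

We allow other isotropic sources through a smooth real term $B(\alpha)$ that decays exponentially as $\alpha\to-\infty$. Radiation, dust and a cosmological constant contribute multiples of $e^{2\alpha}$, $e^{3\alpha}$ and $e^{6\alpha}$. In suitable units the WDW operator is
\begin{equation}
\D=\partial_\alpha^2-\Delta_\beta+W+B=\partial_\alpha^2-\Delta_\beta+U+b,\qquad b:=B-4e^{4\alpha}.
\end{equation}
We also include the plane-symmetric Bianchi I model, in which $\beta\in\mathbb R$ and $W=0$.

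\subsection{The anisotropy clock}

Consider first the setting of~\cite{vn1,vn2}, namely the plane-symmetric model with $B=0$ and clock $\beta$. The solutions of $\D\Psi=0$ are $\Psi=f(\beta+\alpha)+g(\beta-\alpha)$. Take $f,g,f',g'$ square integrable, and normalize the Klein--Gordon density $2\,\mathrm{Im}(\bar\Psi\partial_\beta\Psi)$. Its integral over $\alpha<a$ is
\begin{equation}
2\,\mathrm{Im}\int_{-\infty}^{\beta+a}\bar ff'+2\,\mathrm{Im}\int_{\beta-a}^{\infty}\bar gg'+\text{cross terms}.
\end{equation}
The cross terms are bounded by $2(|f|*|g'|+|f'|*|g|)(2\beta)$. This tends to zero as $|\beta|\to\infty$, because a convolution of two $L^2$ functions vanishes at infinity. Put $Q_f=2\,\mathrm{Im}\int\bar ff'$ and define $Q_g$ likewise. Then, for every $v$,
\begin{equation}
\lim_{\beta\to+\infty}P(V<v|\beta)=Q_f,\qquad\lim_{\beta\to-\infty}P(V<v|\beta)=Q_g .
\label{drain}
\end{equation}
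The same computation with $a=\infty$ gives $Q_f+Q_g=1$. Thus $\sup_\beta P(V<v|\beta)\ge1/2$ for every state and every $v$. The argument also applies to the density $|\Psi|^2$ used in~\cite{vn2} for solutions of one frequency sign, with $Q_f=\int|f|^2$ and $Q_g=\int|g|^2$. This is the mechanism of Craig and Singh~\cite{cs}, transferred to the anisotropy clock.

For the single branch of~\cite{vn2}, one of the limits in~\eqref{drain} is $1$. The packet of~\cite{vn1} has $f(y)=g(y)\propto e^{-\sigma^2y^2/4+ik_0y}$, so both limits are $1/2$. The positivity restriction of~\cite{vn1} does not remove these readings. Indeed, the density there is a positive multiple of
\[
2\cosh(\sigma^2\alpha\beta)+2\cos2k_0\alpha-\frac{\sigma^2\alpha}{k_0}\sin2k_0\alpha\;\ge\;\sqrt{4+4\sigma^4\alpha^2\beta^2}-\sqrt{4+\sigma^4\alpha^2/k_0^2},
\]
which is nonnegative whenever $|\beta|\ge1/(2k_0)$. A different clock is therefore needed for~\eqref{U}.

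\subsection{Fluid and unimodular clocks}

A comoving perfect fluid whose pressure is $w$ times its energy density contributes a term linear in a conserved momentum $p_T$~\cite{schutz}. The constraint becomes
\begin{equation}
-p_\alpha^2+p_\beta^2+W+B+e^{\gamma\alpha}p_T=0,\qquad\gamma:=3(1-w),
\label{constraint}
\end{equation}
and the conjugate clock obeys $dT\propto NV^{-w}dt$. For $w=0$ it measures proper time, and for $w=1/3$ conformal time. For $w=-1$ no matter is present: $T$ is the four-volume time of unimodular gravity, and $p_T$ is proportional to the cosmological constant~\cite{unimodular}.

With these clocks the classical theory is still singular. For example, in type I with $B=0$ and $p_\beta\ne0$ one has $|dT/d\alpha|=e^{\gamma\alpha}/(2|p_\alpha|)$. For $\gamma>0$, zero volume is then reached at a finite reading and with finite clock energy.

We use the conformally covariant operator ordering~\cite{halliwell}, which has the same kinetic term as in~\cite{vn1}. Dividing~\eqref{constraint} by $e^{\gamma\alpha}$ gives the Page--Wootters form, with
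\begin{equation}
\mathcal H_R=L^2(e^{\gamma\alpha}d\alpha\,d\beta),\qquad H_0=e^{-\gamma\alpha}\D\quad\text{on }C_c^\infty .
\end{equation}
The operator $H_0$ is symmetric and commutes with complex conjugation. By von Neumann's theorem it has self-adjoint extensions~\cite[Theorem X.3]{reedsimon}, as noted in~\cite{pb}. We let $H$ be any one of them. Apart from self-adjointness, we shall use only the identity
\begin{equation}
\int\psi\,\D\phi\;d\alpha\,d\beta=\int e^{\gamma\alpha}(H\psi)\,\phi\;d\alpha\,d\beta,\qquad\psi\in\Dom(H),\ \phi\in C_c^\infty ,
\label{weak}
\end{equation}
which holds for every extension.

Write $\|\cdot\|_\beta$ for the norm of $L^2(d\beta)$, and $\Pi_a$ for the projection onto $\alpha<a$. The conditional density and probability are
\begin{equation}
P(\alpha|T)=e^{\gamma\alpha}\|\psi_T(\alpha)\|_\beta^2,\qquad P(V<e^{3a}|T)=\|\Pi_a\psi_T\|^2 .
\end{equation}
They are nonnegative and normalized at every reading.

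Unitarity alone does not give~\eqref{U}. Take $w=1$ in type I with $B=0$. Then $H=-p_\alpha^2+p_\beta^2$, and in the Heisenberg picture $\alpha(T)=\alpha-2Tp_\alpha$. As $T\to\pm\infty$, $P(V<v|T)$ tends to the probability that $\pm p_\alpha>0$. These two limits add up to one, so~\eqref{U} fails for every state. From now on we assume $w<1$, that is, $\gamma>0$.

\section{Energy estimates for the Wheeler--DeWitt equation}
\label{sec:energy}

The equation $\D u=0$ is a wave equation with a smooth potential, in which $\alpha$ plays the role of time. For $f\in C_c^\infty$, let $u(\alpha)=G(\alpha,s)f$ be the solution with $u=0$ and $u_\alpha=f$ at $\alpha=s$. It is smooth, and by finite propagation speed it has compact support in $\beta$ on bounded intervals of $\alpha$. We need to bound $G$ in both directions of $\alpha$. The coefficients are real, so we may take $u$ real.

\subsection{Propagation towards small volume}

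Fix $c_*\in\mathbb R$ and let $\alpha\le s\le c_*$. Put $F^2=\int(u_\alpha^2+|\nabla u|^2+Uu^2)\,d\beta$, so that $F(s)=\|f\|_\beta$. By~\eqref{Upos},
\[
\frac{dF^2}{d\alpha}=4\int Uu^2\,d\beta-2b\int uu_\alpha\,d\beta\ \ge\ -2|b|\,\|u\|_\beta F .
\]
Let $y(\alpha)$ be the maximum of $F$ on $[\alpha,s]$. Then $\|u(\alpha)\|_\beta\le(c_*-\alpha)y(\alpha)$, and so
\[
y(\alpha)^2\le\|f\|_\beta^2+2\int_\alpha^s|b(\alpha')|\,(c_*-\alpha')\,y(\alpha')^2\,d\alpha' .
\]
The kernel is integrable on $(-\infty,c_*]$. Gronwall's inequality gives
\begin{equation}
\|u(\alpha)\|_\beta+\|u_\alpha(\alpha)\|_\beta\le C_*(1+|\alpha|)\,\|f\|_\beta,\qquad\alpha\le s\le c_* ,
\label{back}
\end{equation}
where $C_*$ depends only on $c_*$ and $B$.

\subsection{Propagation towards large volume}

This direction is harder, because the walls of the potential now move inwards and feed energy into the wave. The energy $F^2$ only gives growth like $e^{4|s|}$, which would be too weak for dust or radiation and would not give the sharp rate for any clock. We show that the growth is polynomial.

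We use the vector-field multiplier method for wave equations~\cite{alinhac}. In the billiard limit the walls are invariant under dilations, a fact that underlies the Chitre--Misner description~\cite{dhn}. This suggests combining the three null derivatives $\partial/\partial x_k$ with weights that switch off at the corresponding walls. The weights below are chosen so that this works for the exact potential, including its three infinite channels.

\paragraph{Null currents.}
Put $\tau=-\alpha$, and fix $\alpha_0\le-1$ such that $|b|\le\tau^{-2}$ for $\alpha\le\alpha_0$. We work in this range, where $16e^{4\alpha}\le\tau^{-3}$ and $4e^{6\alpha}\le\tau^{-2}$. With
\[
M=U+\tau^{-2}\ge\tau^{-2},\qquad r=\tau^{-2}-b,\qquad|r|\le2\tau^{-2},
\]
the equation reads $u_{\alpha\alpha}-\Delta u+Mu=ru$. Define
\[
L_k=\partial_\alpha+\nu_k\cdot\nabla,\qquad\ell_k=L_ku,\qquad q_k=\nu_k^\perp\cdot\nabla u ,
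\]
where $\nu_k^\perp$ is a unit vector orthogonal to $\nu_k$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}
L_kx_k=3,\qquad L_kx_j=0,\qquad\sum_kL_k=3\partial_\alpha,\qquad|\ell_i-\ell_j|=\sqrt3\,|q_k| .
\label{frame}
\end{equation}
With $\mathcal L=u_\alpha^2-|\nabla u|^2-Mu^2$, introduce the currents
\[
\rho_k=u_\alpha\ell_k-\tfrac12\mathcal L,\qquad\bj_k=-\ell_k\nabla u-\tfrac12\mathcal L\,\nu_k .
\]
Multiplying the equation by $\ell_k$ gives
\begin{equation}
\partial_\alpha\rho_k+\nabla\cdot\bj_k=ru\ell_k+\tfrac12(L_kM)u^2 .
\label{cons}
\end{equation}
In components,
\begin{equation}
\rho_k=\tfrac12(\ell_k^2+q_k^2+Mu^2),\quad\nu_k\cdot\bj_k=\tfrac12(-\ell_k^2+q_k^2+Mu^2),\quad\nu_k^\perp\cdot\bj_k=-\ell_kq_k .
\end{equation}
It follows that $|\bj_k|\le\rho_k$ and $\sum_k\rho_k=\frac32(u_\alpha^2+|\nabla u|^2+Mu^2)$.

The flux of the $k$th current through a level surface of $x_k$ is
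\[
K_k:=\rho_k\,\partial_\alpha x_k+\bj_k\cdot\nabla x_k=\tfrac12(3q_k^2-\ell_k^2+3Mu^2).
\]
It is controlled by each of the three energy densities, in the following sense. For $l\ne k$, with $i$ the remaining index,~\eqref{frame} gives the factorization
\[
3q_k^2-\ell_k^2=\big[(\ell_i-\ell_l)+\ell_k\big]\big[(\ell_i-\ell_k)-\ell_l\big].
\]
By the Cauchy--Schwarz inequality, the two factors are at most $2(\ell_k^2+q_k^2)^{1/2}$ and $2(\ell_l^2+q_l^2)^{1/2}$ in absolute value. A second use of the same inequality absorbs the term $3Mu^2$, and we obtain
\begin{equation}
|K_k|\le4\sqrt{\rho_k\rho_l}\qquad\text{for all }k,l .
\label{null}
\end{equation}
The case $l=k$ follows from $|K_k|\le3\rho_k$.

\paragraph{The weighted energy.}
Set
\begin{equation}
\chi_k=\max(-x_k,0),\qquad S=\sum_k\chi_k^2,\qquad\theta_k=\frac{\chi_k^2}{S}+\frac1\tau,\qquad\varrho=\sum_k\theta_k\rho_k .
\end{equation}
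Since $\sum_k\chi_k\ge-\sum_kx_k=3\tau$, we have $\max_k\chi_k\ge\tau$ and $S\ge3\tau^2$. The weights $\theta_k$ are continuously differentiable, and $1\le\sum_k\theta_k\le4$. Hence
\begin{equation}
\varrho\ge\tfrac12Mu^2,\qquad\varrho\ge\tau^{-1}\sum_k\rho_k\ge\tau^{-3}(u_\alpha^2+u^2).
\label{coercive}
\end{equation}
By~\eqref{cons}, the energy $E=\int\varrho\,d\beta$ satisfies $dE/d\alpha=\int(I_1+I_2+I_3)\,d\beta$, where
\[
I_1=\sum_k\theta_k\,ru\ell_k,\qquad I_2=\tfrac12u^2\sum_k\theta_kL_kM,\qquad I_3=\sum_k(\rho_k\,\partial_\alpha\theta_k+\bj_k\cdot\nabla\theta_k).
\]

For the first term, $|ru\ell_k|\le\tau^{-1}(\tau^{-2}u^2+\ell_k^2)\le2\rho_k/\tau$. Thus $I_1\le2\varrho/\tau$.

For the second term, note that $L_kW=12h_k(h_k-h_i-h_j)$. Where $\chi_k>0$ we have $|h_k|\le e^{-2\chi_k}\le1$. Using~\eqref{square}, $W\le M$ and $4|h_1h_2h_3|\le4e^{6\alpha}\le M$, we find there
\[
h_k^2(h_k-h_i-h_j)^2=h_k^2W+4h_k\,h_1h_2h_3\le2e^{-2\chi_k}M .
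\]
Since $\chi^2e^{-\chi}\le4e^{-2}$ and $48\sqrt2\,e^{-2}<10$, the bound $\chi_k^2|L_kW|\le10\sqrt M$ holds everywhere. Together with $\sqrt M\ge1/\tau$, this gives
\[
\sum_k\frac{\chi_k^2}{S}L_kM\le\frac{30\sqrt M}{3\tau^2}+16e^{4\alpha}+\frac2{\tau^3}\le\frac{13M}{\tau}.
\]
The remaining part of the weights contributes
\[
\frac1\tau\sum_kL_kM=\frac3\tau\Big(4U+\frac2{\tau^3}\Big)\le\frac{12M}\tau .
\]
By~\eqref{coercive}, $I_2\le25\varrho/\tau$.

In the third term the derivative can fall on $1/\tau$, on $1/S$ or on $\chi_k^2$.
\begin{itemize}
\item The derivative of $1/\tau$ contributes $\tau^{-2}\sum_k\rho_k\le\varrho/\tau$.
\item We have $|\partial_\alpha S|+|\nabla S|\le6\sum_k\chi_k\le6\sqrt{3S}\le6S/\tau$. Since $|\bj_k|\le\rho_k$, the derivative of $1/S$ contributes at most $6\varrho/\tau$.
\item The derivative of $\chi_k^2$ contributes $-(2/S)\sum_k\chi_kK_k$. At each point choose $l$ with $\chi_l\ge\tau$. By~\eqref{null}, the contribution is at most
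\[
\frac8S\sum_k\chi_k\sqrt{\rho_k\rho_l}\le\frac4{S\chi_l}\sum_k(\chi_k^2\rho_k+\chi_l^2\rho_l)\le\frac{16\varrho}\tau .
\]
\end{itemize}
Thus $I_3\le23\varrho/\tau$.

Adding the three terms gives $dE/d\alpha\le50E/\tau$, and so $E(\alpha)\le(|s|/\tau)^{50}E(s)$ for $s\le\alpha\le\alpha_0$. For $u=G(\alpha,s)f$ we have $E(s)\le2\|f\|_\beta^2$. By~\eqref{coercive}, $\|u\|_\beta^2+\|u_\alpha\|_\beta^2\le2|s|^{50}\|f\|_\beta^2$. We conclude that, for every class A type,
\begin{equation}
\|u(\alpha)\|_\beta+\|u_\alpha(\alpha)\|_\beta\le2|s|^{25}\|f\|_\beta,\qquad s\le\alpha\le\alpha_0 .
\label{forward}
\end{equation}

In the plane-symmetric model no weights are needed. There $E=\int(u_\alpha^2+u_\beta^2+Mu^2)\,d\beta$ obeys
\[
\frac{dE}{d\alpha}=\int\big(2ruu_\alpha+u^2\,\partial_\alpha M\big)\,d\beta\le\frac{5E}\tau ,
\]
and~\eqref{forward} follows in the same way.

\section{Conditional states and small-volume probability}
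\label{sec:prob}

The operator $H$ is not elliptic, and a state in its domain need not have finite energy in the sense of Section~\ref{sec:energy}. We therefore apply the estimates to test functions and transfer them to the state by duality, following the transposition method of~\cite{lm}.

Let $g\in C_c^\infty$, and let $\phi$ be a smooth solution of $\D\phi=g$. Let $\zeta(\alpha)$ be a smooth cutoff such that $\zeta g=g$ and $\zeta\phi\in C_c^\infty$. Then~\eqref{weak} gives, for $\psi\in\Dom(H)$,
\begin{equation}
\int\psi g=\int e^{\gamma\alpha}(H\psi)\,\zeta\phi-\int\psi\,(2\zeta'\phi_\alpha+\zeta''\phi),
\label{green}
\end{equation}
where the measure is $d\alpha\,d\beta$. Our cutoffs will be translates or reflections of one fixed function with values in $[0,1]$.

We also use the following elementary fact. Suppose that $|\int\psi g|\le\int m(\alpha)\|g(\alpha)\|_\beta\,d\alpha$, with $m$ continuous, for all test functions $g$ supported in an open interval of $\alpha$. Then $\|\psi(\alpha)\|_\beta\le m(\alpha)$ almost everywhere in that interval. To see this, extend the inequality by density to $g=\mathbf 1_I(\alpha)\bar\psi$ and shrink the interval $I$ to a point.

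\subsection{The upper bound}

In this subsection $C$ denotes constants that depend only on $w$ and $B$. Let $\psi\in\Dom(H)$ be normalized, and put
\[
\Omega=1+\|H\psi\|,\qquad c=\alpha_0-\gamma^{-1}\ln\Omega .
\]
For $g$ supported in $\alpha<c-1$, take the Duhamel solution $\phi(\alpha)=\int_{-\infty}^\alpha G(\alpha,s)g(s)\,ds$. By~\eqref{forward},
\[
\|\phi(\alpha)\|_\beta+\|\phi_\alpha(\alpha)\|_\beta\le2A\quad(\alpha\le\alpha_0),\qquad A:=\int|s|^{25}\|g(s)\|_\beta\,ds .
\]
Choose $\zeta=1$ for $\alpha\le c-1$ and $\zeta=0$ for $\alpha\ge c$. Since $\gamma>0$, we have $\int_{-\infty}^ce^{\gamma\alpha}d\alpha=e^{\gamma c}/\gamma$. The Cauchy--Schwarz inequality in~\eqref{green} then yields
\[
\Big|\int\psi g\Big|\le CA\big(e^{\gamma c/2}\|H\psi\|+e^{-\gamma c/2}\big)\le CA\,\Omega^{1/2}.
\]
Hence $\|\psi(\alpha)\|_\beta^2\le C\Omega|\alpha|^{50}$ for almost every $\alpha<c-1$.

Every conditional state $\psi_T$ lies in $\Dom(H)$ and has the same norm and the same $\Omega$. Therefore, for every $T$,
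\begin{equation}
P(\alpha|T)\le C\,\Omega\,|\alpha|^{50}e^{\gamma\alpha}\qquad\text{for almost every }\alpha<c-1 .
\label{density}
\end{equation}
Integration gives
\begin{equation}
\|\Pi_a\psi_T\|^2\le C\,\Omega\,|a|^{50}e^{\gamma a}
\label{upper}
\end{equation}
for $a\le c-1$. For $c-1<a\le-1$ we have $\Omega e^{\gamma a}\ge e^{\gamma(\alpha_0-1)}$, while the left side is at most one. After enlarging $C$,~\eqref{upper} holds for all $a\le-1$.

Now let $\psi$ be any normalized state. Given $\varepsilon>0$, choose a normalized $\psi'\in\Dom(H)$ with $\|\psi-\psi'\|<\varepsilon$. By unitarity, $\|\Pi_a\psi_T\|\le\varepsilon+\|\Pi_a\psi'_T\|$ for all $T$. Letting $a\to-\infty$ and then $\varepsilon\to0$ proves~\eqref{U}.

\subsection{The lower bound}

For any $\xi\in\mathcal H_R$, put $R_\xi(a)=\sup_T\|\Pi_ae^{-iTH}\xi\|^2$. This is a bounded nondecreasing function of $a$. If $\varphi\in C_c^\infty(\mathbb R)$, then $\varphi(H)=\int\hat\varphi(t)e^{-itH}dt$ with $\hat\varphi$ integrable. The triangle inequality gives
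\begin{equation}
R_{\varphi(H)\xi}(a)\le\|\hat\varphi\|_{L^1}^2\,R_\xi(a).
\label{filter}
\end{equation}

Let $\psi$ be any normalized state, and choose $\varphi$ with $\eta=\varphi(H)\psi\ne0$. Then $H\eta=\varphi_1(H)\eta$, where $\varphi_1\in C_c^\infty$ equals the identity function on the support of $\varphi$. By~\eqref{filter},
\begin{equation}
R_\eta\le CR_\psi,\qquad R_{H\eta}\le CR_\eta .
\label{band}
\end{equation}
Fix $c_*>-1$ with $R_\eta(c_*)>0$. In this subsection $C$ may depend on $w$, $B$, $\varphi$ and $c_*$, but not on $a$ or $T$.

Let $a\le-1$ and $a<c\le c_*$. For $g$ supported in $a<\alpha<c$, take $\phi(\alpha)=-\int_\alpha^\infty G(\alpha,s)g(s)\,ds$, which vanishes for $\alpha\ge c$. By~\eqref{back},
\[
\|\phi(\alpha)\|_\beta+\|\phi_\alpha(\alpha)\|_\beta\le C(1+|\alpha|)A',\qquad A':=\int\|g(s)\|_\beta\,ds .
\]
Choose $\zeta=0$ for $\alpha\le a-1$ and $\zeta=1$ for $\alpha\ge a$, and apply~\eqref{green} to $\eta_T$. Since $(1+|\alpha|)^2e^{\gamma\alpha}$ is integrable on $(-\infty,c_*]$,
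\[
\Big|\int\eta_T\,g\Big|\le CA'\big(\|\Pi_cH\eta_T\|+|a|e^{-\gamma a/2}\|\Pi_a\eta_T\|\big).
\]
This bounds $\|\eta_T(\alpha)\|_\beta$ for almost every $\alpha\in(a,c)$. The quantity $\|\Pi_cH\eta_T\|$ is continuous in $c$, so we may let $c$ decrease to $\alpha$ through rational values. With~\eqref{band} we obtain
\[
\|\eta_T(\alpha)\|_\beta^2\le CR_\eta(\alpha)+Ca^2e^{-\gamma a}R_\eta(a)\qquad\text{for almost every }\alpha\in(a,c_*).
\]
Multiply by $e^{\gamma\alpha}$, integrate from $a$ to $c$, add $\|\Pi_a\eta_T\|^2$ and take the supremum over $T$. The result is
\[
R_\eta(c)\le Ca^2e^{-\gamma a}R_\eta(a)+C\int_a^ce^{\gamma\alpha}R_\eta(\alpha)\,d\alpha,\qquad a\le c\le c_* .
\]
Since $e^{\gamma\alpha}$ is integrable on $(-\infty,c_*]$, Gronwall's inequality gives $R_\eta(c_*)\le Ca^2e^{-\gamma a}R_\eta(a)$. By~\eqref{band},
\begin{equation}
R_\psi(a)\ge C^{-1}R_\eta(c_*)\,a^{-2}e^{\gamma a},\qquad a\le-1 .
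\label{lower}
\end{equation}

\subsection{Resolution of the singularity}

With $v=e^{3a}$ we have $e^{\gamma a}=v^{1-w}$. Equations~\eqref{density}, \eqref{upper} and~\eqref{lower} have thus established the following.

\begin{theorem}
Consider any diagonal Bianchi class A model, or the plane-symmetric Bianchi I model, with a clock of equation of state $w<1$. Let $H$ be any self-adjoint extension of $H_0$, let $\psi$ be any normalized state, and let $0<v\le e^{-3}$.
\begin{enumerate}
\item[(i)] The clock-uniform criterion~\eqref{U} holds.
\item[(ii)] If $\psi\in\Dom(H)$, the conditional density obeys~\eqref{density} at every reading, and
\[
\sup_TP(V<v|T)\le C\,(1+\|H\psi\|)\,v^{1-w}|\ln v|^{50},
\]
where $C$ depends only on $w$ and $B$.
\item[(iii)] There is a constant $\kappa>0$, independent of $v$, such that
\[
\sup_TP(V<v|T)\ge\kappa\,v^{1-w}|\ln v|^{-2}.
\]
\end{enumerate}
\end{theorem}

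Three consequences follow. First, every state in $\Dom(H)$ has the same exponent,
\begin{equation}
\lim_{v\to0}\frac{\ln\sup_TP(V<v|T)}{\ln v}=1-w .
\end{equation}

Second, the inverse moments of the volume have a sharp threshold. For $\psi\in\Dom(H)$ and $0<p<1-w$, integrating~\eqref{density} gives $\sup_T\langle V^{-p}\rangle_T<\infty$. For $p>1-w$ this supremum is infinite for every state, by (iii) and the inequality $\langle V^{-p}\rangle_T\ge v^{-p}P(V<v|T)$.

Third, $\inf_T\langle V\rangle_T>0$ for every state, by (i) and~\eqref{markov}. For $\psi\in\Dom(H)$, choose $v$ so that the bound in (ii) is at most $1/2$. This gives, for each $\varepsilon>0$,
\begin{equation}
\inf_T\langle V\rangle_T\ge C_\varepsilon\,(1+\|H\psi\|)^{-\frac1{1-w}-\varepsilon},
\label{uncertainty}
\end{equation}
where $C_\varepsilon>0$ depends only on $\varepsilon$, $w$ and $B$.

The power of the clock energy in (ii) is also optimal. Take a normalized $f\in C_c^\infty$ supported in $\alpha<0$, and set $\psi=e^{-\gamma a/2}f(\alpha-a,\beta)$ with $a\le-1$. This state is normalized and lies in the domain of every extension. With $v=e^{3a}$, it has $P(V<v|0)=1$ and $\|H\psi\|=O(v^{-(1-w)})$. Hence no smaller power of $1+\|H\psi\|$ can appear in (ii).

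\section{Discussion and Conclusion}
\label{sec:disc}

We have examined whether Page--Wootters probabilities stay away from zero volume throughout the history of a homogeneous universe. With the anisotropy clock of~\cite{vn1,vn2} they do not. The density vanishes at zero volume for each reading, but at least half of the probability eventually passes below any prescribed volume.

With a fluid clock of equation of state $w<1$, the vanishing is uniform in the reading. This holds for all normalized states rather than for Gaussian packets, with a positive density and no restriction on the clock. It holds for all class A types rather than for Bianchi I alone, and it comes with a sharp exponent. For these models and clocks it proves a quantitative form of the nonsingular half of the conjecture of Gotay and Demaret. We make no claim about that conjecture for arbitrary clocks.

The result does not rest on a particular boundary condition at the singularity, since the upper bound has the same constant for every self-adjoint extension. Nor does it require any knowledge of the Mixmaster spectrum. The curvature potential enters only through the estimates~\eqref{back} and~\eqref{forward}, which allow it to change the small-volume probability by at most powers of $|\ln v|$. The quantum content is displayed by~\eqref{uncertainty}. Concentrating the state at volume $v$ requires a clock energy of order $v^{-(1-w)}$, up to logarithms, and the clock energy is conserved. A classical solution reaches zero volume with finite clock energy.

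The theorem has limits. It concerns the volume, and it does not bound curvature invariants. Part (iii) shows that there is no strict minimum volume. We have fixed the operator ordering, and other orderings may change the exponent. The power $50$ of the logarithm reflects our estimates and is not claimed to be optimal. The evolution itself may depend on the extension, which the theorem does not select. Class B models, Kantowski--Sachs models and inhomogeneous geometries are not covered.

In summary, conditioning on a dust, radiation or unimodular clock resolves the zero-volume singularity, in the sense of~\eqref{U}, for every diagonal class A quantum cosmology, including the exact Mixmaster universe.

\end{document}
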